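\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NCQSym}{\mathrm{NCQSym}}
\newcommand{\NCSym}{\mathrm{NCSym}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\GY}{\mathscr{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lead}{\mathrm{lead}}

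\title{\bf Hopf Algebras Between Symmetric and Quasisymmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the graded Hopf subalgebras of the quasisymmetric functions in noncommuting variables that are stable under relabelling and spanned by disjoint sums of monomial functions. Those containing the symmetric functions are indexed by self-conjugate Young diagrams, finite or infinite, and the $r$-quasisymmetric functions form one chain in this lattice. We prove a corresponding classification in commuting variables. For each diagram we determine the generalized chromatic functions that lie in its Hopf algebra, and obtain bases from them. We also show that every inclusion in the lattice is the inclusion of a free factor, and that every graded dual is a free partially commutative algebra on explicit generators.
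\end{abstract}

\section{Introduction}

Twenty years after Gessel \cite{Ge} introduced quasisymmetric functions, Hivert \cite{Hi} found a chain of Hopf algebras
\[
\QSym=\QSym^1\supset \QSym^2\supset\cdots\supset\QSym^\infty=\Sym
\]
joining them to the symmetric functions. He reached it by studying local actions of the symmetric group whose invariants are closed under multiplication. In the action that defines $\QSym^r$, two neighbouring exponents of a monomial change places when one of them is less than $r$. Garsia and Wallach \cite{GW} proved that in finitely many variables $\QSym^r$ is a free module over $\Sym$. In their work on generalized chromatic functions, Aliniaeifard, Li and van Willigenburg \cite{ALvW} proved that the analogous spaces in noncommuting variables,
\[
\NCQSym=\NCQSym^1\supset \NCQSym^2\supset\cdots\supset\NCQSym^\infty=\NCSym,
\]
are Hopf algebras, and gave two bases for each. Lauve and Lazzeroni \cite{LL} have since lifted both chains to Hopf monoids in species, as instances of a general one-parameter interpolation.

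The space $\NCQSym^r$ has two evident features. It is spanned by sums of monomial functions over disjoint classes of set compositions, and it is stable under relabelling the ground set. In this paper we find \emph{every} graded Hopf subalgebra of $\NCQSym$ with these two features (Theorem \ref{thm:main}).

The answer is simplest for the algebras that contain $\NCSym$. Take a self-conjugate Young diagram $\Gamma$, whose rows may be infinite, and allow adjacent blocks $B$ and $C$ of a set composition to change places when $(|B|,|C|)$ is a cell of $\Gamma$. The resulting class sums span a Hopf algebra $\NCQSym^\Gamma$. There are no other examples, and no two of these are isomorphic as graded Hopf algebras. The theorem of \cite{ALvW} is the statement that $\NCQSym^\Gamma$ is a Hopf algebra when $\Gamma$ is the union of the first $r-1$ infinite rows and columns. Infinitely many further Hopf algebras lie between any two consecutive members of that chain. In commuting variables no stability hypothesis is needed: the Hopf algebras between $\Sym$ and $\QSym$ that are spanned by homogeneous class sums are exactly the commutative images of the $\NCQSym^\Gamma$ (Theorem \ref{thm:comm}).

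We then describe the product and coproduct completely. At the two ends of the lattice, $\NCSym$ is free by Wolf \cite{Wolf}, while Bergeron and Zabrocki \cite{BZ} showed that $\NCQSym$ and its dual are free and that the dual of $\NCSym$ is free commutative. We prove that each $\NCQSym^\Gamma$ is a free factor of every larger one, and that its dual is free partially commutative, with commutation again governed by $\Gamma$. In particular, the dual of $\NCQSym^r$ is the tensor product of a polynomial algebra and a free algebra, and $\NCQSym^r$ is self-dual only for $r=1$.

Summing over the classes of a congruence is an established source of Hopf algebras. Reading \cite{Re} and Priez \cite{Pr} give sufficient conditions on a congruence, and Marberg \cite{Ma} characterizes the suitable word relations for the dual of $\NCQSym$. Arcis, Gonz\'alez and M\'arquez \cite{AGM} give sufficient conditions for invariants of group actions. Our aim differs from theirs in that we obtain an explicit and complete list. The partial commutations we use are those of Cartier and Foata \cite{CF}.

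The sections are arranged in the following order. Section \ref{sec:back} collects the background. In Section \ref{sec:def} we define our spaces and prove in Theorem \ref{thm:hopf} that they are Hopf algebras. In Section \ref{sec:bases} we decide which generalized chromatic functions they contain in Proposition \ref{prop:gcf}, and give bases in Proposition \ref{prop:bases}. Section \ref{sec:comm} contains the classification in commuting variables, Theorem \ref{thm:comm}, and a converse to the theorem of Garsia and Wallach, Proposition \ref{prop:GW}. Section \ref{sec:nc} contains the classification in noncommuting variables, Theorem \ref{thm:main}. We give free generators in Theorem \ref{thm:free} of Section \ref{sec:free}, and end in Section \ref{sec:dual} with the presentation of the dual, Theorem \ref{thm:dual}.

\section{Quasisymmetric Functions and Class Sums}\label{sec:back}

Here we fix notation and write the Hopf structures in terms of coefficients. We work over $\QQ$, write $\PP$ for the positive integers, and put $[n]=\{1,\dots,n\}$.

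\subsection{Set compositions}

A \emph{set composition} $\Phi=(\Phi_1|\cdots|\Phi_k)\vDash I$ of a finite set $I\subset\PP$ is a list of disjoint nonempty \emph{blocks} with union $I$. Its \emph{shape} is the composition $\alpha(\Phi)=(|\Phi_1|,\dots,|\Phi_k|)$. The \emph{restriction} $\Phi|_A$ is formed by intersecting the blocks with $A$ and discarding empty sets. If $|A|=|I|$, then $\Phi^A$ is the image of $\Phi$ under the increasing bijection $I\to A$. A dot denotes concatenation, either of compositions or of set compositions of disjoint sets. For example,
\[
(13|2)^{\{2,4,5\}}\cdot(13)=(25|4|13),\qquad (25|4|13)|_{\{1,2,3\}}=(2|13).
\]

We will use the following standard fact about partial commutation several times.

\begin{lemma}\label{lem:sort}
Suppose that some pairs of elements of a finite set are declared to commute. Two orderings of the set are connected by interchanges of adjacent commuting elements if and only if every pair that they order differently commutes.
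\end{lemma}

\begin{proof}
An interchange alters the relative order of just one pair, so the condition is necessary. If the orderings differ, then some pair adjacent in the first is ordered differently in the second. Interchanging it reduces the set of such pairs, so the condition is sufficient.
\end{proof}

\subsection{Quasisymmetric functions}

The Hopf algebra $\QSym$ has the basis $M_\alpha=\sum_{i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}$, indexed by compositions. Write $f(\alpha)$ for the coefficient of $M_\alpha$ in $f$, and extend this notation to lists of nonnegative integers by deleting zeros. Write $(\Delta h)(\alpha,\beta)$ for the coefficient of $M_\alpha\otimes M_\beta$ in $\Delta h$. Then
\begin{equation}\label{eq:comm}
(fg)(\alpha)=\sum_{\gamma+\delta=\alpha}f(\gamma)g(\delta),\qquad (\Delta h)(\alpha,\beta)=h(\alpha\cdot\beta),
\end{equation}
where $\gamma$ and $\delta$ are lists of nonnegative integers, added entrywise. The Hopf subalgebra $\Sym$ is generated by the functions $h_n=\sum_{\alpha\vDash n}M_\alpha$. It has the basis $\{m_\nu\}$, where $m_\nu$ is the sum of $M_\alpha$ over the rearrangements $\alpha$ of the partition $\nu$.

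\subsection{Quasisymmetric functions in noncommuting variables}

A function $\kappa:[n]\to\PP$ determines the monomial $\bx_\kappa=\bx_{\kappa(1)}\cdots\bx_{\kappa(n)}$ in noncommuting variables. For $\Phi\vDash[n]$, let $\bM_\Phi$ be the sum of $\bx_\kappa$ over those $\kappa$ whose nonempty fibres, in increasing order of value, form $\Phi$. These functions are a basis of $\NCQSym$. The sums of $\bM_\Phi$ over all $\Phi$ with a given set of blocks are a basis of $\NCSym$.

Write $f(\Phi)$ for the coefficient of $\bM_\Phi$ in $f$. If $\Phi$ is a set composition of some other set of size $n$, put $f(\Phi)=f(\Phi^{[n]})$. Let $f,g,h$ be homogeneous of degrees $m$, $n-m$ and $n$. The usual product and coproduct formulas \cite{BZ} read
\begin{align}
(fg)(\Theta)&=f(\Theta|_{[m]})\,g(\Theta|_{[n]-[m]}),\label{eq:prod}\\
(\Delta h)(\Phi,\Psi)&=\sum_{A\uplus A'=[n],\ |A|=m}h(\Phi^A\cdot\Psi^{A'}),\label{eq:coprod}
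\end{align}
where $\Theta\vDash[n]$, $\Phi\vDash[m]$ and $\Psi\vDash[n-m]$. Letting the variables commute gives the Hopf morphism $\rho:\NCQSym\to\QSym$ with $\rho(\bM_\Phi)=M_{\alpha(\Phi)}$. Both Hopf algebras are graded and connected, so a graded subspace that contains $1$ and is closed under the product and coproduct is a Hopf subalgebra.

\begin{definition}
A graded subspace $\cH=\bigoplus_n\cH_n$ of $\NCQSym$ is of \emph{class type} if each $\cH_n$ has a basis of \emph{class sums}
\[
\bM_K=\sum_{\Phi\in K}\bM_\Phi,
\]
where the \emph{classes} $K$ are pairwise disjoint. We do not require every set composition to lie in a class. Subspaces of $\QSym$ of class type are defined in the same way.

A graded subspace of $\NCQSym$ is \emph{stable} if, for each $n$, its degree $n$ component is preserved by the relabellings $\bM_\Phi\mapsto\bM_{\sigma(\Phi)}$, where $\sigma\in\mathfrak S_n$.
\end{definition}

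\begin{remark}
Any space of quasisymmetric functions that is the fixed space of a degree-preserving permutation action on monomials is of class type. Relabelling permutes the positions in a monomial, not the variables.
\end{remark}

\section{$\Gamma$-Quasisymmetric Functions and Generalizations}\label{sec:def}

This section constructs all the Hopf algebras that will appear in our classifications.

\begin{definition}\label{def:gamma}
A \emph{diagram} is a set $\Gamma\subseteq\PP\times\PP$ such that:
\begin{itemize}
\item[(i)] If $(a,b)\in\Gamma$, then $(b,a)\in\Gamma$.
\item[(ii)] If $(a,b)\in\Gamma$ and $1\le a'\le a$, then $(a',b)\in\Gamma$.
\end{itemize}
Blocks $B$ and $C$ \emph{commute} if $(|B|,|C|)\in\Gamma$. The \emph{$\Gamma$-class} $[\Phi]$ consists of the set compositions obtained from $\Phi$ by repeatedly interchanging adjacent commuting blocks. Let $\NCQSym^\Gamma$ be the span of the class sums $\bM_{[\Phi]}$.

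For compositions, write $\alpha\equiv_\Gamma\beta$ if they are connected by interchanges of adjacent parts $a,b$ with $(a,b)\in\Gamma$. Let $\QSym^\Gamma$ be the span of the corresponding class sums.
\end{definition}

\begin{example}
Let $\Gamma_r=\{(a,b):\min(a,b)<r\}$. A $\Gamma_r$-class records a set of blocks, together with the order of those of size at least $r$. Thus $\NCQSym^{\Gamma_r}=\NCQSym^r$ and $\QSym^{\Gamma_r}=\QSym^r$. Some small cases are listed below.
\begin{center}
\begin{tabular}{ccc}
\toprule
$\Gamma$ & $\NCQSym^\Gamma$ & Dimensions in degrees $1,2,3,4$\\
\midrule
$\emptyset$ & $\NCQSym$ & $1,3,13,75$\\
$\{(1,1)\}$ & & $1,2,8,40$\\
$\{(1,1),(1,2),(2,1)\}$ & & $1,2,5,22$\\
$\Gamma_2$ & $\NCQSym^2$ & $1,2,5,18$\\
$\PP\times\PP$ & $\NCSym$ & $1,2,5,15$\\
\bottomrule
\end{tabular}
\end{center}
For the third diagram, let $s_i$ interchange parts $i$ and $i+1$ of a composition when this is allowed, and otherwise do nothing. Then $s_1s_2s_1$ fixes $(1,2,3)$, whereas $s_2s_1s_2$ sends it to $(2,1,3)$. So, unlike Hivert's interchanges, ours need not define an action of the symmetric group.
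\end{example}

To account for the subalgebras that do not contain $\NCSym$ we need two more parameters. One restricts the block sizes, and the other lets small blocks break apart.

\begin{definition}\label{def:triple}
A triple $(S,\Gamma,t)$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $S$ is a possibly empty subset of $\PP$ closed under addition, and $\Gamma$ is a symmetric subset of $S\times S$.
\item[(A2)] If $a,a'\in S$ and $(a+a',b)\in\Gamma$, then $(a,b)\in\Gamma$.
\item[(A3)] $t\in\{2,3,\dots,\infty\}$. If $t>2$, then $S=\PP$, $(1,1)\in\Gamma$, and $(1,b)\in\Gamma$ implies $(a,b)\in\Gamma$ for all $a<t$.
\end{itemize}
An \emph{$S$-set-composition} is a set composition whose block sizes lie in $S$. We allow two \emph{moves} on these.
\begin{itemize}
\item[(M1)] Interchange adjacent blocks $B,C$ with $(|B|,|C|)\in\Gamma$.
\item[(M2)] Replace adjacent blocks $B,C$ with $|B|+|C|<t$ by $B\cup C$, or do the reverse.
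\end{itemize}
Let $\NCQSym^{(S,\Gamma,t)}$ be the span of the class sums for the equivalence relation that the moves generate on $S$-set-compositions.
\end{definition}

Move (M2) never applies when $t=2$. The triple $(\PP,\Gamma,2)$ is admissible exactly when $\Gamma$ is a diagram, and then $\NCQSym^{(\PP,\Gamma,2)}=\NCQSym^\Gamma$.

\begin{theorem}\label{thm:hopf}
For every admissible triple, $\NCQSym^{(S,\Gamma,t)}$ is a stable Hopf subalgebra of class type. Distinct triples give distinct subalgebras.
\end{theorem}

\begin{proof}
Put $\cH=\NCQSym^{(S,\Gamma,t)}$. It is stable and of class type by construction. A function lies in $\cH$ exactly when its coefficients vanish outside the $S$-set-compositions and are unchanged by moves.

Let $f\in\cH_m$ and $g\in\cH_{n-m}$, and put $A=[m]$ and $A'=[n]-[m]$. Call $\Theta\vDash[n]$ good if $\Theta|_A$ and $\Theta|_{A'}$ are $S$-set-compositions. By \eqref{eq:prod}, $(fg)(\Theta)=0$ unless $\Theta$ is good. A good $\Theta$ is an $S$-set-composition by (A1). Moves preserve goodness, since (M1) keeps the blocks and (M2) occurs only when $S=\PP$. Apply a move involving $B$ and $C$ to a good $\Theta$. If $B\cap A$ or $C\cap A$ is empty, then $\Theta|_A$ is unchanged. Otherwise $\Theta|_A$ undergoes a move of the same kind; for (M1) this follows from (A2) and the symmetry of $\Gamma$. The same holds for $A'$, so $fg\in\cH$.

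Let $h\in\cH_n$. By \eqref{eq:coprod}, $(\Delta h)(\Phi,\Psi)$ vanishes unless $\Phi$ and $\Psi$ are both $S$-set-compositions. A move on either of them is a move on every $\Phi^A\cdot\Psi^{A'}$, and so leaves this coefficient unchanged. Hence $\Delta h\in\cH\otimes\cH$.

It remains to recover the triple from the classes, which are the minimal nonempty supports of elements of $\cH$. The set $S$ consists of those $n\ge1$ for which $([n])$ lies in a class. If $S\ne\PP$, then $t=2$. If $S=\PP$, then $t$ is the least $n\geq2$ for which $([n])$ is alone in its class, or $\infty$ if there is none.

Finally, for $|B|,|C|\in S$, we claim that $(B|C)$ and $(C|B)$ are equivalent only if $(|B|,|C|)\in\Gamma$; this determines $\Gamma$. Suppose $(|B|,|C|)\notin\Gamma$. If $t=2$, or if both sizes are at least $t$, then no move applies to $(B|C)$. If $t>2$, then by (A2) and (A3) membership in $\Gamma$ is unaffected when a coordinate less than $t$ is replaced by $1$. As $(1,1)\in\Gamma$, the only remaining case, up to symmetry, is $|B|\geq t>|C|$. Here $B$ cannot split, merge, or change places with any subset of $C$, so it remains the first block.
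\end{proof}

\begin{corollary}\label{cor:rho}
For every diagram $\Gamma$, we have $\QSym^\Gamma=\rho(\NCQSym^\Gamma)$. Hence $\QSym^\Gamma$ is a Hopf algebra.
\end{corollary}

\begin{proof}
An allowed interchange in positions $i,i+1$ is a bijection from the members of $[\Phi]$ of a given shape to those of the interchanged shape. So $\rho(\bM_{[\Phi]})$ is a positive multiple of the class sum of $\alpha(\Phi)$.
\end{proof}

\section{Bases for $\NCQSym^\Gamma$ from Generalized Chromatic Functions}\label{sec:bases}

Next we relate our Hopf algebras to colourings. Following \cite{ALvW}, let $\bG$ be a digraph on $[n]$ whose edges are dashed, solid or double. A colouring $\kappa:[n]\to\PP$ is \emph{proper} if every edge $(a,b)$ of these three kinds satisfies $\kappa(a)\ne\kappa(b)$, $\kappa(a)<\kappa(b)$ or $\kappa(a)\le\kappa(b)$, respectively. Call $\Phi\vDash[n]$ proper if giving $\Phi_i$ the colour $i$ is proper. The \emph{generalized chromatic function} of $\bG$ is
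\[
\GY_\bG=\sum_{\kappa\text{ proper}}\bx_\kappa=\sum_{\Phi\text{ proper}}\bM_\Phi .
\]

Assume $\GY_\bG\neq0$. The strongly connected components formed by the solid and double edges will be called \emph{clusters}. Reachability along these edges partially orders the clusters. A proper colouring is constant on each cluster and weakly increasing on this poset, so only double edges occur within a cluster. Hence every linear extension of the poset is a proper set composition.

\begin{proposition}\label{prop:gcf}
Let $\Gamma$ be a diagram and suppose $\GY_\bG\ne0$. Then $\GY_\bG\in\NCQSym^\Gamma$ if and only if $(|U|,|V|)\notin\Gamma$ whenever a cluster $V$ covers a cluster $U$.
\end{proposition}

\begin{proof}
If $V$ covers $U$, then some linear extension has $V$ immediately after $U$, and interchanging them makes it improper. So the condition is necessary.

Conversely, assume the condition. Let $\Phi$ be proper, with the block $C$ immediately after $B$, and suppose that interchanging them makes it improper. Then some solid or double edge runs from $B$ to $C$. A saturated chain of clusters between its ends lies in $B\cup C$, and so includes a cluster $U\subseteq B$ covered by a cluster $V\subseteq C$. Since $(|U|,|V|)\notin\Gamma$, also $(|B|,|C|)\notin\Gamma$. Thus the proper set compositions form a union of $\Gamma$-classes.
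\end{proof}

Given $\Phi\vDash[n]$, form $\bG_\Phi$ as follows. Put a directed cycle of double edges on each block with more than one element. For $i<j$ add an edge from $\min\Phi_i$ to $\min\Phi_j$, which is dashed if the two blocks commute and solid otherwise. Let $\overline{\bG}_\Phi$ be the result of making every solid edge double, and put $\overline{\bF}_{[\Phi]}=\GY_{\overline{\bG}_\Phi}$. This depends only on $[\Phi]$, because the direction of a dashed edge is immaterial.

\begin{proposition}\label{prop:bases}
We have $\bM_{[\Phi]}=\GY_{\bG_\Phi}$. Both $\{\bM_{[\Phi]}\}$ and $\{\overline{\bF}_{[\Phi]}\}$, indexed by $\Gamma$-classes, are bases of $\NCQSym^\Gamma$.
\end{proposition}

\begin{proof}
A set composition is proper for $\bG_\Phi$ exactly when it has the same blocks as $\Phi$ and orders every noncommuting pair as $\Phi$ does. The first claim is therefore Lemma \ref{lem:sort}. The clusters of $\overline{\bG}_\Phi$ are the blocks of $\Phi$, and covers join only noncommuting blocks. So $\overline{\bF}_{[\Phi]}\in\NCQSym^\Gamma$ by Proposition \ref{prop:gcf}. It equals $\bM_{[\Phi]}$ plus terms with fewer blocks, and the result follows by triangularity.
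\end{proof}

For $\Gamma=\Gamma_r$ these are the $r$-dominant monomial and upper-fundamental bases of \cite{ALvW}.

\section{The Classification in Commuting Variables}\label{sec:comm}

We turn to the converse of Corollary \ref{cor:rho}. The last step of the proof uses a classical way of recovering a binary word from its subwords; compare \cite[Chapter 6]{Lo}.

\begin{theorem}\label{thm:comm}
The Hopf subalgebras of $\QSym$ of class type that contain $M_{(1)}$ are exactly the algebras $\QSym^\Gamma$. Two diagrams give the same algebra if and only if they agree off the diagonal.
\end{theorem}

\begin{proof}
The second assertion holds because interchanging equal parts does nothing, while for $a\neq b$ we have $(a,b)\equiv_\Gamma(b,a)$ exactly when $(a,b)\in\Gamma$.

Let $\cH$ be a Hopf subalgebra of class type containing $M_{(1)}$, and write $\alpha\sim\beta$ if $\alpha$ and $\beta$ lie in the same class. Every composition of $n$ has a positive coefficient in $M_{(1)}^n$, so it lies in a class. Therefore $h_n\in\cH$ for all $n$, and $\Sym\subseteq\cH$. It follows that equivalent compositions are rearrangements of each other. Applying the coproduct formula \eqref{eq:comm} to class sums shows that $\alpha\sim\alpha'$ and $\beta\sim\beta'$ imply $\alpha\cdot\beta\sim\alpha'\cdot\beta'$.

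Let $E=\{(a,b):a<b,\ (a,b)\sim(b,a)\}$. Take $(a,b)\in E$, and let $(a',b')$ be $(a-1,b)$ or $(a,b-1)$, with $1\le a'<b'$. If $(a',b')\notin E$, then $f=M_{(a',b')}$ lies in $\cH$, and
\[
(fM_{(1)})(a,b)=f(a-1,b)+f(a,b-1)=1,\qquad (fM_{(1)})(b,a)=f(b-1,a)+f(b,a-1)=0 .
\]
This contradicts $(a,b)\sim(b,a)$. By lowering first $a$ and then $b$, we conclude that $(a',b')\in E$ whenever $1\le a'<b'$, $a'\le a$ and $b'\le b$. Let $\Gamma$ be the smallest diagram containing $E$. A cell $(a',b')$ with $a'<b'$ that is entrywise at most $(b,a)$ is also at most $(a,b)$. Hence $E$ is the set of all cells $(a',b')$ of $\Gamma$ with $a'<b'$, and $\alpha\equiv_\Gamma\beta$ implies $\alpha\sim\beta$.

We prove the converse by induction on the length $\ell$. It holds for $\ell\le2$, so let $\alpha\sim\beta$ have length $\ell\ge3$. Fix $a\neq b$ with $(a,b)\notin\Gamma$. Let $\gamma$ be a composition with parts in $\{a,b\}$, whose parts form a proper submultiset of those of $\alpha$, and let $\nu$ be the partition formed by the remaining parts. By induction $\gamma$ is alone in its class, so $M_\gamma m_\nu\in\cH$. The lengths of $\gamma$ and $\nu$ add up to $\ell$, so by \eqref{eq:comm} the coefficient $(M_\gamma m_\nu)(\alpha)$ counts the occurrences of $\gamma$ as a subsequence of $\alpha$. Thus $\gamma$ occurs equally often in $\alpha$ and in $\beta$.

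We deduce that the subsequence formed by all the parts equal to $a$ or $b$ is the same in $\alpha$ and $\beta$. If $\alpha$ has some other part, take $\gamma$ to be this subsequence of $\alpha$. Otherwise, say $\alpha$ has $p$ parts equal to $a$ and at least as many equal to $b$. Then $p+1<\ell$, and for $0\le i\le p$ we may take $\gamma=(a^i,b,a^{p-i})$, where exponents denote repetition. Its occurrences count the parts $b$ with exactly $i$ parts $a$ before them. These numbers determine the composition, so $\alpha=\beta$.

Now distinguish equal parts by their order of appearance. We have shown that any two parts ordered differently in $\alpha$ and $\beta$ form a cell of $\Gamma$. Lemma \ref{lem:sort} gives $\alpha\equiv_\Gamma\beta$.
\end{proof}

Within this family, the freeness theorem of Garsia and Wallach \cite{GW} characterizes Hivert's chain.

\begin{proposition}\label{prop:GW}
Suppose that the specialization of $\QSym^\Gamma$ to two variables is a free module over $\Lambda=\QQ[x_1,x_2]^{\mathfrak S_2}$. Then $\QSym^\Gamma=\QSym^r$ for some $r\in\PP\cup\{\infty\}$.
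\end{proposition}

\begin{proof}
The module is $\Lambda\oplus(x_1-x_2)J$, where the ideal $J\subseteq\Lambda$ is spanned by the polynomials $(x_1x_2)^ah_{b-a-1}(x_1,x_2)$ with $1\le a<b$ and $(a,b)\notin\Gamma$. A graded projective $\Lambda$-module is free, so $J$ is zero or principal. If $J=0$, then $\QSym^\Gamma=\Sym$. Otherwise $J$ is generated by a spanning polynomial $(x_1x_2)^ah_{b-a-1}$ of least degree. Since $(a,b+1)\notin\Gamma$, it follows that $h_{b-a-1}$ divides $h_{b-a}$. The identity $h_{k+1}=x_1h_k+x_2^{k+1}$ then forces $b=a+1$. So $(a,a+1)\notin\Gamma$ and $J$ is generated by $(x_1x_2)^a$, which means that $\Gamma$ agrees with $\Gamma_a$ off the diagonal.
\end{proof}

\section{The Classification in Noncommuting Variables}\label{sec:nc}

In this section we prove our main theorem. The new difficulty is that \eqref{eq:coprod} is a sum over relabellings, so it is no longer evident that the classes are compatible with concatenation.

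Fix a stable Hopf subalgebra $\cH\subseteq\NCQSym$ of class type. Its classes are the minimal nonempty supports of its elements, so relabellings permute them. We can therefore transport the classes from $[n]$ to any set of size $n$, and the result does not depend on the bijection used. Call a set composition \emph{live} if it lies in a class, and write $\Phi\sim\Psi$ if $\Phi$ and $\Psi$ lie in the same class. Put
\[
S=\{n\in\PP:([n])\text{ is live}\}.
\]

\begin{lemma}\label{lem:restrict}
Let $\Phi\vDash A\uplus A'$, and suppose that $\Phi|_A$ and $\Phi|_{A'}$ are live. Then $\Phi$ is live, and $\Psi\sim\Phi$ implies $\Psi|_A\sim\Phi|_A$.
\end{lemma}

\begin{proof}
Relabel so that $A=[m]$ and $A\cup A'=[n]$. Let $f$ and $g$ be the class sums of the two restrictions. Then $fg\in\cH$ and $(fg)(\Phi)=1$ by \eqref{eq:prod}, so $\Phi$ is live. If $\Psi\sim\Phi$, then $(fg)(\Psi)=1$, and so $f(\Psi|_A)=1$.
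\end{proof}

\begin{lemma}\label{lem:live}
The set $S$ is closed under addition, and the live set compositions are the $S$-set-compositions.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:restrict}, $S$ is closed under addition and every $S$-set-composition is live. If $\Phi\cdot\Psi$ is live with class sum $h$, then $(\Delta h)(\Phi,\Psi)>0$ by \eqref{eq:coprod}. Since $\Delta h\in\cH\otimes\cH$, both $\Phi$ and $\Psi$ are live. Hence every block of a live set composition has its size in $S$.
\end{proof}

If $1\notin S$, put $t=2$. If $1\in S$, so that $S=\PP$, let $t$ be the least $n$ with $\dim\cH_n>1$, or $\infty$ if there is none. In both cases $t\ge2$.

\begin{lemma}\label{lem:blocks}
If $\Phi\sim\Psi$, then $\Phi$ and $\Psi$ have the same blocks of size at least $t$.
\end{lemma}

\begin{proof}
We may assume $t<\infty$. By symmetry it is enough to show that a block $B$ of $\Phi$ with $|B|\geq t$ lies in a block of $\Psi$.

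First suppose $1\notin S$. Lemmas \ref{lem:restrict} and \ref{lem:live} give $\Psi|_B\sim(B)$. Suppose that $\Psi|_B=(B_1|B_2|\cdots)$ has at least two blocks. Then $|B_1|$ and $|B-B_1|$ lie in $S$. Choose $x\in B_1$ and $y\in B_2$, and put $A=(B_1-\{x\})\cup\{y\}$. The restrictions of $(B)$ to $A$ and $B-A$ are live, so $\Psi|_A$ is live by Lemma \ref{lem:restrict}. But it has the block $\{y\}$, contradicting $1\notin S$.

Now suppose $S=\PP$. The class sum $h$ of $([t])$ is fixed by every relabelling. So if $0<m<t$, $\Theta\vDash[m]$ and $\Theta'\vDash[t-m]$, then all terms in \eqref{eq:coprod} are equal, and
\[
(\Delta h)(\Theta,\Theta')=\binom tm\,h(\Theta^A\cdot\Theta'^{A'})\quad\text{whenever }A\uplus A'=[t],\ |A|=m.
\]
In each degree less than $t$, all set compositions form a single class, so the left side does not depend on $\Theta$ or $\Theta'$. Comparing with the case where all blocks are singletons, we see that $h$ has the same coefficient on every set composition with at least two blocks as on $(1|2|\cdots|t)$. There is more than one class in degree $t$, so this coefficient is $0$. Thus $([t])$ is alone in its class.

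By Lemma \ref{lem:restrict}, every subset of $B$ of size $t$ therefore lies in a block of $\Psi$. As $t\geq2$, so does $B$.
\end{proof}

We can now isolate a single term of \eqref{eq:coprod}. The method is to enlarge a block until it cannot be confused with any other, and then to restrict.

\begin{lemma}\label{lem:concat}
If $\Phi\sim\Phi'$ and $\Psi$ is a live set composition of a disjoint set, then $\Phi\cdot\Psi\sim\Phi'\cdot\Psi$ and $\Psi\cdot\Phi\sim\Psi\cdot\Phi'$.
\end{lemma}

\begin{proof}
If $t=\infty$, then all set compositions of a given set are equivalent, so assume $t<\infty$. By induction we may take $\Psi$ to be a single block $(C)$. Let $\Phi,\Phi'\vDash I$ and $m=|I|$. Choose a set $D\supseteq C$, disjoint from $I$, whose size is a multiple of $|C|$ greater than both $m$ and $t$. Relabel so that $I=[m]$ and $I\cup D=[n]$.

Since $|D|\in S$, the set composition $\Phi\cdot(D)$ is live. If $h$ is its class sum, then
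\[
(\Delta h)(\Phi',([n-m]))=(\Delta h)(\Phi,([n-m]))>0 .
\]
By \eqref{eq:coprod}, $\Phi'^{A}\cdot(A')\sim\Phi\cdot(D)$ for some $A\uplus A'=[n]$ with $|A'|=|D|$. By Lemma \ref{lem:blocks}, $A'$ is a block of $\Phi\cdot(D)$. It has more than $m$ elements, so $A'=D$. Thus $\Phi'\cdot(D)\sim\Phi\cdot(D)$. As $|D-C|\in S\cup\{0\}$, Lemma \ref{lem:restrict} lets us restrict to $I\cup C$, giving $\Phi'\cdot(C)\sim\Phi\cdot(C)$. The other assertion is proved in the same way, with the tensor factors exchanged.
\end{proof}

\begin{theorem}\label{thm:main}
The map $(S,\Gamma,t)\mapsto\NCQSym^{(S,\Gamma,t)}$ is a bijection from the admissible triples to the stable Hopf subalgebras of $\NCQSym$ of class type.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:hopf}, only surjectivity remains. Let $\cH$, $S$ and $t$ be as above, and put
\[
\Gamma=\{(|B|,|C|):(B|C)\sim(C|B)\}.
\]
By stability, the condition depends only on the sizes of $B$ and $C$. Axiom (A1) follows from Lemma \ref{lem:live}. If $(B|C)\sim(C|B)$ and $B=B_1\uplus B_2$ with $|B_1|,|B_2|\in S$, then restricting to $B_1\cup C$ gives (A2).

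By Lemma \ref{lem:concat}, move (M1) preserves the classes of $\cH$. So does (M2), because when $t>2$ all set compositions of a set with fewer than $t$ elements are equivalent. To check (A3), let $t>2$. Then $S=\PP$ and $(1,1)\in\Gamma$. If $|B|<t$ and $(1,|C|)\in\Gamma$, we can break $B$ into singletons, move these past $C$, and merge them again. Hence $(|B|,|C|)\in\Gamma$, and the triple is admissible.

Finally, let $\Phi\sim\Psi$; we must connect them by moves. Use (M2) to break every block with fewer than $t$ elements into singletons. By Lemma \ref{lem:blocks}, the two set compositions now have the same blocks. If they order blocks $B$ and $C$ differently, then restricting to $B\cup C$ by Lemma \ref{lem:restrict} shows that $(|B|,|C|)\in\Gamma$. By Lemma \ref{lem:sort} they are connected by moves (M1). Thus $\cH=\NCQSym^{(S,\Gamma,t)}$.
\end{proof}

\begin{corollary}\label{cor:main}
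The stable Hopf algebras of class type between $\NCSym$ and $\NCQSym$ are exactly the algebras $\NCQSym^\Gamma$, where $\Gamma$ is a diagram. Moreover, $\NCQSym^{\Gamma'}\subseteq\NCQSym^\Gamma$ if and only if $\Gamma\subseteq\Gamma'$.
\end{corollary}

\begin{proof}
Each $\NCQSym^\Gamma$ contains $\NCSym$. Conversely, containing every $\bM_{([n])}$ forces $S=\PP$ and $t=2$. The inclusion holds exactly when every $\Gamma'$-class is a union of $\Gamma$-classes. This is implied by $\Gamma\subseteq\Gamma'$, and implies it by the case of two blocks.
\end{proof}

For example, the diagrams $\Gamma_r\cup\{(r,b),(b,r):b\le k\}$, for $k\geq r$, give infinitely many Hopf algebras strictly between $\NCQSym^{r+1}$ and $\NCQSym^r$.

\begin{remark}
Stability cannot be omitted. There are only countably many diagrams, since the complement of a diagram has finitely many minimal cells. However, uncountably many Hopf algebras of class type lie between $\NCSym$ and $\NCQSym$.

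To see this, fix $T\subseteq\PP$. Given adjacent blocks $B$ and $C$, list $B\cup C$ in increasing order and cut the list into maximal runs from the same block. Allow $B$ and $C$ to change places if no run other than the first and last has its length in $T$. This condition is preserved by increasing relabellings and by restriction to intervals, so the class sums span a Hopf algebra by \eqref{eq:prod} and \eqref{eq:coprod}. It determines $T$, because $(\{1,k+2\}\,|\,\{2,\dots,k+1\})$ is alone in its class exactly when $k\in T$. We do not classify the subalgebras that are not stable.
\end{remark}

\section{Free Generators for $\NCQSym^\Gamma$}\label{sec:free}

From here on $\Gamma$ is a diagram, and classes are $\Gamma$-classes. We first factor the classes, and then use this factorization to describe the product.

For $\Phi\vDash[m]$ and $\Psi\vDash[n-m]$, put $\Phi\oplus\Psi=\Phi\cdot\Psi^{[n]-[m]}$. This induces an associative operation on classes. Say that a class $K$ of degree $n$ \emph{splits at} $m$, where $0\le m\le n$, if:
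\begin{itemize}
\item[(i)] $[m]$ is a union of blocks.
\item[(ii)] Whenever a block outside $[m]$ precedes a block inside $[m]$, the two commute.
\end{itemize}
By Lemma \ref{lem:sort}, this does not depend on the representative of $K$, and it holds exactly when $K=K_1\oplus K_2$ with $K_1$ of degree $m$. In that case $K_1$ and $K_2$ are obtained by restriction, and the splitting points of $K$ are those of $K_1$ together with those of $K_2$ increased by $m$.

An \emph{atom} is a class of degree $n\geq1$ that splits only at $0$ and $n$. By the preceding remarks, every class is uniquely of the form $K_1\oplus\cdots\oplus K_k$ with each $K_i$ an atom. For example, $[(3|12)]$ equals $[(12)]\oplus[(1)]$ if $(1,2)\in\Gamma$, and is an atom otherwise.

\begin{theorem}\label{thm:free}
The algebra $\NCQSym^\Gamma$ is freely generated by the class sums of the atoms. If $\Gamma\subseteq\Gamma'$, then these generators for $\NCQSym^{\Gamma'}$ extend to a free generating set of $\NCQSym^\Gamma$. Thus $\NCQSym^\Gamma$ is the free product of $\NCQSym^{\Gamma'}$ and a free algebra.
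\end{theorem}

\begin{proof}
For $\Phi\vDash[n]$, let $w(\Phi)$ be the word whose $i$th letter is the index of the block containing $i$. For a nonzero homogeneous $f$, consider the $\Phi$ with $f(\Phi)\neq0$ that have the most blocks. Let $\lead(f)$ be the one for which $w(\Phi)$ is lexicographically least. We claim that
\[
\lead(fg)=\lead(f)\oplus\lead(g).
\]
Write $\Phi=\lead(f)\vDash[m]$ and $\Psi=\lead(g)$. By \eqref{eq:prod}, $(fg)(\Phi\oplus\Psi)\ne0$. Suppose $(fg)(\Theta)\neq0$, and let $\Phi'$ and $\Psi'$ be the two restrictions in \eqref{eq:prod}, the second relabelled to start at $1$. Then $\Theta$ has at most as many blocks as $\Phi\oplus\Psi$. If it has equally many, then $\Phi'$ and $\Psi'$ have as many blocks as $\Phi$ and $\Psi$, and $[m]$ is a union of blocks of $\Theta$. The first $m$ letters of $w(\Theta)$ are entrywise at least $w(\Phi')$, which is lexicographically at least $w(\Phi)$. If these letters form $w(\Phi)$, then $\Theta=\Phi\oplus\Psi'$, and $w(\Psi')\ge w(\Psi)$. This proves the claim.

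For each atom $K$ choose a homogeneous $f_K\in\NCQSym^\Gamma$ with $\lead(f_K)\in K$. Then $\lead(f_{K_1}\cdots f_{K_k})$ lies in $K_1\oplus\cdots\oplus K_k$. These products are therefore linearly independent, and there is one for each class. So the $f_K$ are free generators. Taking $f_K=\bM_K$ gives the first assertion.

Let $K'$ be an atom for $\Gamma'$, and let $K\subseteq K'$ be the $\Gamma$-class of $\lead(\bM_{K'})$. A splitting point of $K$ is one of $K'$, so $K$ is an atom for $\Gamma$. Distinct $K'$ give distinct $K$, so we may take $f_K=\bM_{K'}$ for all $K'$ at once.
\end{proof}

\begin{remark}
The freeness of each single algebra $\NCQSym^\Gamma$ can also be deduced from the theorem of Aguiar and Mahajan on Hadamard products of Hopf monoids \cite{AM}. What Theorem \ref{thm:free} adds is the explicit generators and their compatibility with inclusions.
\end{remark}

\section{The Dual of $\NCQSym^\Gamma$ and Its Generators}\label{sec:dual}

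Lastly we determine the coalgebra structure by presenting the graded dual algebra. Let $\{\bW_K\}$ be the basis dual to $\{\bM_K\}$. By \eqref{eq:coprod},
\begin{equation}\label{eq:dual}
\bW_{[\Phi]}\bW_{[\Psi]}=\sum_{A\uplus A'=[n],\ |A|=m}\bW_{[\Phi^A\cdot\Psi^{A'}]}.
\end{equation}
The \emph{level} of a class of positive degree is its largest block size. Two classes, possibly equal, \emph{commute} if their levels form a cell of $\Gamma$. If $K$ and $L$ commute, then $\bW_K\bW_L=\bW_L\bW_K$ by \eqref{eq:dual}.

We regard atoms as \emph{letters} and classes as words in these letters. Totally order the letters so that a letter of higher level is always \emph{smaller}, and order words lexicographically. A \emph{Lyndon word} is a nonempty word smaller than all its proper nonempty suffixes. It begins with its smallest letter, and so has the same level as its first letter. We need two classical theorems.
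\begin{itemize}
\item[(L1)] Every word is uniquely a concatenation $g_1\cdots g_k$ of Lyndon words with $g_1\ge\cdots\ge g_k$ \cite[Chapter 5]{Lo}.
\item[(L2)] For such Lyndon words, every shuffle of $g_1,\dots,g_k$ is at most $g_1\cdots g_k$ (Radford \cite{Ra}; see \cite[Theorem 6.1]{Reu}).
\end{itemize}

\begin{definition}
A \emph{$\Gamma$-Lyndon word} is a Lyndon word in which any two letters in different positions commute. A sequence $(g_1,\dots,g_k)$ of $\Gamma$-Lyndon words is \emph{normal} if $g_i\ge g_{i+1}$ whenever $g_i$ and $g_{i+1}$ commute.
\end{definition}

Call a class \emph{light} if it commutes with itself, and \emph{heavy} otherwise. Because $\Gamma$ is a diagram, we have:
\begin{itemize}
\item[(F1)] If a letter $b$ commutes with $c$ but not with $c'$, then $c>c'$.
\item[(F2)] Any two light letters commute, no two heavy letters commute, and every heavy letter is smaller than every light letter.
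\end{itemize}
So the light $\Gamma$-Lyndon words are the Lyndon words in light letters. The heavy ones are the words $bu$ in which $b$ is a heavy letter and every letter of $u$ commutes with $b$. In a normal sequence, a heavy term does not commute with the next term, since that term would be light and hence larger.

\begin{lemma}\label{lem:normal}
Every word is the concatenation of exactly one normal sequence.
\end{lemma}

\begin{proof}
By the preceding paragraph, the heavy terms must be obtained by extending each heavy letter to the right for as long as the letters commute with it. What remains consists of stretches of light letters. Normality forces each stretch to be factored as in (L1). The resulting sequence is normal, because a light term is larger than a heavy one.
\end{proof}

Call a shuffle of words $u_1,\dots,u_k$ \emph{legal} if, whenever a letter of $u_j$ precedes a letter of $u_i$ with $i<j$, those two letters commute.

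\begin{lemma}\label{lem:shuffle}
The product $\bW_{u_1}\cdots\bW_{u_k}$ is the sum of $\bW_w$ over the legal shuffles $w$ of $u_1,\dots,u_k$, counted with multiplicity, plus terms indexed by words with fewer letters.
\end{lemma}

\begin{proof}
Choose representatives $\Psi_1,\dots,\Psi_k$ of the classes $u_1,\dots,u_k$. By \eqref{eq:dual}, the product is the sum of $\bW_{[\Theta]}$ over the decompositions $[n]=A_1\uplus\cdots\uplus A_k$ with the appropriate sizes, where $\Theta=\Psi_1^{A_1}\cdots\Psi_k^{A_k}$. The splitting points of $[\Theta]$ cut $[n]$ into intervals, one for each letter of $[\Theta]$. If $[\Theta]$ splits at $m$, then $u_i$ splits at $|A_i\cap[m]|$. So the number of intervals meeting $A_i$ is at most the number of letters of $u_i$.

Hence $[\Theta]$ has at most as many letters as $u_1,\dots,u_k$ together. If equality holds, then each interval lies in one $A_i$ and carries exactly one letter of $u_i$. In other words, the decomposition comes from a shuffle $w$, and $[\Theta]$ splits between every two consecutive letters of $w$. In that case $[\Theta]=w$.

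Now take the decomposition coming from any shuffle $w$. In $\Theta$, the blocks from $u_i$ precede those from $u_j$ when $i<j$. Pairs of blocks from the same $u_i$ cannot prevent a split between letters. Therefore $[\Theta]$ splits between every two consecutive letters exactly when $w$ is legal.
\end{proof}

\begin{lemma}\label{lem:largest}
If $(g_1,\dots,g_k)$ is normal, then every legal shuffle $w'$ of its terms satisfies $w'\le w=g_1\cdots g_k$.
\end{lemma}

\begin{proof}
Suppose $g_i$ is heavy, $j>i$, and no term strictly between them is heavy. Then $g_j$ does not commute with $g_i$. This is (F2) if $g_j$ is heavy. If $g_j$ is light, then $g_{i+1}\ge\cdots\ge g_j$, so the level of $g_j$ is at least that of $g_{i+1}$, and $g_{i+1}$ does not commute with $g_i$. Hence the first letter of $g_i$ precedes that of $g_j$ in $w'$. Repeating this, we see that the first letter of a heavy term precedes all letters of all later terms in $w'$. We now induct on $k$.

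Suppose $g_1=bu$ is heavy, so that $w'$ begins with $b$. If a letter of a later term appears before $g_1$ is exhausted, let $c$ be the earliest such letter. It is the first letter of some $g_j$ with no heavy term strictly between $g_1$ and $g_j$, so it does not commute with $b$. The letter of $w$ in the same position belongs to $u$, and so commutes with $b$. Thus $w'<w$ by (F1). Otherwise $w'$ is $g_1$ followed by a legal shuffle of $g_2,\dots,g_k$, and induction applies.

Suppose instead that $g_1,\dots,g_i$ is the longest initial run of light terms, with $i\geq1$, and put $v=g_1\cdots g_i$. By (L2), every shuffle of these terms is at most $v$. This settles the case $i=k$. If $i<k$, then the earliest letter of $w'$ from a later term is the heavy first letter $b$ of $g_{i+1}$. Write $w'=v'bv''$ accordingly. Then $v'$ is a prefix of a shuffle of $g_1,\dots,g_i$, so it is at most the prefix of $v$ of the same length. If $v'$ is shorter than $v$, then $w'<w$, since $b$ is smaller than every letter of $v$. Otherwise $bv''$ is a legal shuffle of $g_{i+1},\dots,g_k$, and induction applies.
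\end{proof}

\begin{theorem}\label{thm:dual}
The graded dual of $\NCQSym^\Gamma$ is the algebra generated by the elements $\bW_g$, for $\Gamma$-Lyndon words $g$, subject only to the relations
\[
\bW_g\bW_{g'}=\bW_{g'}\bW_g\qquad\text{whenever the levels of $g$ and $g'$ form a cell of $\Gamma$.}
\]
\end{theorem}

\begin{proof}
The relations hold, so the algebra with this presentation maps to the dual. It is spanned by the products indexed by normal sequences, because interchanging adjacent commuting factors $g_i<g_{i+1}$ reduces the number of increasing pairs of factors. By Lemmas \ref{lem:shuffle} and \ref{lem:largest}, for a normal sequence $\bW_{g_1}\cdots\bW_{g_k}$ is a positive multiple of $\bW_{g_1\cdots g_k}$, plus terms indexed by words that are shorter, or of the same length and smaller. By Lemma \ref{lem:normal} and triangularity in each degree, these products are a basis of the dual. A linear map that sends a spanning family to a basis is an isomorphism.
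\end{proof}

We call a graded connected Hopf algebra \emph{cofree} if its graded dual is a free associative algebra on homogeneous generators.

\begin{corollary}\label{cor:dual}
The following hold.
\begin{itemize}
\item[(i)] The graded dual of $\NCQSym^r$ is the tensor product of the polynomial algebra on the light $\Gamma_r$-Lyndon words and the free algebra on the heavy ones.
\item[(ii)] $\NCQSym^\Gamma$ is cofree if and only if it is self-dual, and this happens if and only if $\Gamma\subseteq\{(1,1)\}$.
\item[(iii)] If $\Gamma\neq\Gamma'$, then $\NCQSym^\Gamma$ and $\NCQSym^{\Gamma'}$ are not isomorphic, even as graded coalgebras.
\end{itemize}
\end{corollary}

\begin{proof}
For $\Gamma_r$, a light class commutes with every class and no two heavy classes commute. So (i) follows from Theorem \ref{thm:dual}.

If $\Gamma=\{(1,1)\}$, then $[(1)]$ is the only atom of level $1$, and hence the only $\Gamma$-Lyndon word of level $1$. So for $\Gamma\subseteq\{(1,1)\}$ the presentation has no nontrivial relations. Every other diagram contains $(1,2)$. Then $\bW_{[(1)]}$ commutes with $\bW_{[(12)]}$, which is not a multiple of its square. This cannot happen for nonzero elements of degrees $1$ and $2$ in a graded free algebra. Since $\NCQSym^\Gamma$ is free by Theorem \ref{thm:free}, self-duality implies cofreeness. The converse is Foissy's theorem \cite{Fo} that in characteristic zero a graded connected Hopf algebra with finite-dimensional components that is free and cofree is self-dual. This proves (ii).

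For (iii), let $a\ne b$. If $(a,b)\in\Gamma$, then all elements of degree $a$ in the dual commute with all elements of degree $b$. If $(a,b)\notin\Gamma$, then by \eqref{eq:dual} the basis elements indexed by $([a])$ and $([b])$ do not commute. So the graded coalgebra determines $\Gamma$ off the diagonal. The diagonal cells of a diagram form an initial segment of the diagonal, so two diagrams that agree elsewhere are nested. If they are distinct, then by Corollary \ref{cor:main} their algebras have different dimensions in some degree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Aguiar and S. Mahajan, On the Hadamard product of Hopf monoids, \emph{Canad. J. Math.} 66 (2014), 481--504.

\bibitem{ALvW} F. Aliniaeifard, S. X. Li and S. van Willigenburg, Generalized chromatic functions, \emph{Int. Math. Res. Not.} (2024); arXiv:2208.08458.

\bibitem{AGM} D. Arcis, C. Gonz\'alez and S. M\'arquez, Twisted algebras of invariant formal power series over monoids, arXiv:2611.14667.

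\bibitem{BZ} N. Bergeron and M. Zabrocki, The Hopf algebras of symmetric functions and quasi-symmetric functions in non-commutative variables are free and co-free, \emph{J. Algebra Appl.} 8 (2009), 581--600.

\bibitem{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{Fo} L. Foissy, Free and cofree Hopf algebras, \emph{J. Pure Appl. Algebra} 216 (2012), 480--494.

\bibitem{GW} A. M. Garsia and N. Wallach, $r$-Qsym is free over Sym, \emph{J. Combin. Theory Ser. A} 114 (2007), 704--732.

\bibitem{Ge} I. M. Gessel, Multipartite $P$-partitions and inner products of skew Schur functions, \emph{Contemp. Math.} 34 (1984), 289--317.

\bibitem{Hi} F. Hivert, Local action of the symmetric group and generalizations of quasi-symmetric functions, \emph{Proceedings of FPSAC}, 2004.

\bibitem{LL} A. Lauve and A. Lazzeroni, Interpolation in species and a lift of the Hopf algebra of $r$-quasisymmetric functions, arXiv:2603.19494.

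\bibitem{Lo} M. Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.

\bibitem{Ma} E. Marberg, Linear compactness and combinatorial bialgebras, arXiv:1810.00148.

\bibitem{Pr} J.-B. Priez, A lattice of combinatorial Hopf algebras, application to binary trees with multiplicities, arXiv:1303.5538.

\bibitem{Ra} D. E. Radford, A natural ring basis for the shuffle algebra and an application to group schemes, \emph{J. Algebra} 58 (1979), 432--454.

\bibitem{Re} N. Reading, Lattice congruences, fans and Hopf algebras, \emph{J. Combin. Theory Ser. A} 110 (2005), 237--273.

\bibitem{Reu} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Wolf} M. C. Wolf, Symmetric functions of non-commutative elements, \emph{Duke Math. J.} 2 (1936), 626--637.

\end{thebibliography}

\end{document}
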